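# Contact blow-ups along loops: a surgery formula and the sharp range of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals, Pancholi and Presas proved that their three constructions of the contact blow-up along a transverse loop agree once a standard neighbourhood of the loop is fixed. They left open the dependence on that neighbourhood. We show that, in dimension at least five, one stabilization of the neighbourhood makes the blow-up depend only on the framed homotopy class of the loop. The blow-up is then a subcritical Weinstein surgery on the connected sum with a lens space. The stabilization cannot be omitted: the standard sphere has two blow-ups along the same framed loop, with the same parameters, that are diffeomorphic but not contactomorphic. In dimension at least seven, one is Stein fillable and the other has no exact filling.

## 1. Introduction

### 1.1. Setting

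Throughout, $n\ge2$ and $(M,\xi)$ is a closed connected cooriented contact manifold of dimension $2n+1$. Contact maps preserve coorientations. Put $T=\mathbb R/\mathbb Z$. On any $\mathbb C^m$ put $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ and $\rho=\pi|z|^2$. Let
$$V=\big(T\times\mathbb C^n,\ \ker(dt+\lambda)\big),\qquad V_R=\{\rho\le R\}.$$

A **tube of size $R$** is a germ along $V_R$ of a contact embedding $\phi$ into $M$. Its core $\phi(T\times0)$ is a transverse loop. Two tubes are **isotopic** if a contact isotopy of $M$ carries one to the other.

Let $a,b$ be coprime positive integers with $a/b\le R$. The **contact blow-up** $\mathrm{Bl}_{a,b}(M,\phi)$ of [CPP, §6] is a contact cut. One removes the interior of $\phi(V_{a/b})$ and collapses the boundary along the orbits of
$$s\cdot(t,z)=(t+as,\ e^{-2\pi ibs}z).\tag{1}$$

Let $KM$ be the circle bundle of $\Lambda^n_{\mathbb C}\xi$. A **framed loop** is a loop in $KM$. We write $f$ for the class of the fibre, so multiplication by $f$ adds one twist to the framing. A tube trivializes $\xi$ along its core, and so has a free homotopy class
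$$[\phi]\in[S^1,KM].$$

### 1.2. Previous results

The main theorem of Casals–Pancholi–Presas [CPP, Theorem 7.1] concerns a fixed tube. It says that $\mathrm{Bl}_{1,b}$ agrees with their surgery blow-up, and that $\mathrm{Bl}_{a,1}$ agrees with the blow-up of radius $a$ proposed by Gromov [Gr]. Their closing remark leaves open the dependence on the tube. To my knowledge this has remained open. The closest related results are these.

- Eliashberg, Kim and Polterovich [EKP] proved squeezing and non-squeezing theorems for the domains $V_R\subset V$. As [CPP, §4] notes, non-squeezing does not distinguish the blown-up manifolds.
- For $a=1$ the blow-up is the removal of a Giroux domain. Massot, Niederkrüger and Wendl realize this operation by a symplectic cobordism which is in general not exact [MNW]; see also [Zh, §2.2].
- Certain Boothby–Wang bundles over $\mathbb{CP}^1\times\mathbb{CP}^1$, which are blow-ups of $S^5$, have subcritical Stein fillings coming from projective scrolls. See Biran–Jerby [BJ] and Kwon–Oba [KO].

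### 1.3. New results

The map
$$\psi(t,z)=\Big(t,\ \frac{e^{-2\pi it}z}{\sqrt{1+\rho}}\Big)$$
of [EKP] satisfies $\psi^*(dt+\lambda)=(dt+\lambda)/(1+\rho)$ and $1/(\rho\circ\psi)=1+1/\rho$. It is a contactomorphism $V\to\{\rho<1\}$.

Call a tube **stabilized** if it equals $\phi'\circ\psi$ for some tube $\phi'$ of the same size. Restrictions of stabilized tubes are stabilized. Taking $\phi'=\phi\circ\psi^{-1}$ shows:
$$\text{if $\phi$ has size $R$ and } 1/r\ge1+1/R,\text{ then $\phi|_{V_r}$ is stabilized.}\tag{2}$$
In [CPP, §4], large tubes are produced by precomposing small ones with a power of $\psi$. Raising that power by one gives a stabilized tube.

**Theorem A (uniqueness).** For every $R>0$, the map $\phi\mapsto[\phi]$ is a bijection from isotopy classes of stabilized tubes of size $R$ to $[S^1,KM]$. In particular, for stabilized $\phi$ the contact manifold $\mathrm{Bl}_{a,b}(M,\phi)$ depends only on $M$, $[\phi]$, $a$ and $b$.

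Let $\Lambda_{a,b}$ be the quotient of the standard contact sphere in $\mathbb C\times\mathbb C^n$ by $(u,z)\mapsto(\zeta u,\zeta^{-b}z)$, where $\zeta=e^{2\pi i/a}$. In §4 we write down a framed loop $\ell$ in $\Lambda_{a,b}$ whose underlying loop generates the fundamental group. Let $\mathrm{Surg}(M,c)$ denote the result of attaching a Weinstein 2-handle along an isotropic circle in the framed class $c$ (see §2.3).

**Theorem B (surgery formula).** Let $\phi$ be a stabilized tube of size $a/b$, and let $\gamma$ be any based framed loop representing $[\phi]$. Then there is a contactomorphism
$$\mathrm{Bl}_{a,b}(M,\phi)\cong\mathrm{Surg}\big(M\#\Lambda_{a,b},\ \gamma\ell^{-1}\big).$$
For $a=1$ this reads
$$\mathrm{Bl}_{1,b}(M,\phi)\cong\mathrm{Surg}\big(M,\ [\phi]f^{\,1-nb}\big).$$

Thus, for stabilized tubes, the three constructions of [CPP] agree with a fourth one that involves no choice of neighbourhood.

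**Theorem C (sharpness).**

1. Let $R>0$ and $b=\lceil1/R\rceil$. The standard $S^{2n+1}$ contains two tubes $\phi_0,\phi_1$ of size $R$ which agree near the core and whose $(1,b)$-blow-ups are diffeomorphic but not contactomorphic. The blow-up along $\phi_1$ has a subcritical Stein filling. The blow-up along $\phi_0$ has none, and for $n\ge3$ it has no symplectically aspherical strong filling. In particular, no contactomorphism of the sphere carries $\phi_0$ to $\phi_1$.
2. Let $a\geq 2$ be coprime to both $b$ and $b-1$. Then a standard lens space contains two tubes of size $a/b$ which agree near the core and have non-contactomorphic $(a,b)$-blow-ups.

So Theorem A fails without stabilization for every $R$ and every $n\ge2$. Together with (2), the theorems give an exact threshold.

**Corollary 1.** For tubes of size $R$, the $(1,b)$-blow-up is defined when $b\ge\lceil1/R\rceil$. For every $b>\lceil1/R\rceil$ it is determined by $[\phi]$. For $b=\lceil1/R\rceil$ it is in general not determined even by the germ of $\phi$ along the core.

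Standard lens spaces are strongly fillable [NP]. Attaching Weinstein handles preserves strong, exact and Stein fillability [We, CE]. Theorems A and B therefore give the following.

**Corollary 2.** Blow-ups along stabilized tubes preserve strong fillability. For $a=1$ they also preserve exact and Stein fillability. Every contact surgery on an isotropic circle in $M$ is such a blow-up, with $a=b=1$.

Theorem C rests on a filling obstruction. Let $P_{k,l}$ be the Boothby–Wang bundle over $\mathbb{CP}^k\times\mathbb{CP}^l$, where the lines in both factors have area $1$.

**Theorem D.** Let $k,l\ge1$ and $N=k+l+1$. If $P_{k,l}$ has a strong filling $(W^{2N},\omega)$ with $\omega|_{\pi_2(W)}=0$, then $k=l$ and $H^{2N-3}(W;\mathbb Q)\ne0$.

This is a symplectic counterpart of the classical non-extendability of Segre varieties. The method of capping a filling and studying lines goes back to McDuff [McD]. Ghiggini and Niederkrüger-Eid [GN] applied it to real projective spaces.

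For $a\ge2$, I do not determine whether the bound $b/a\ge1+1/R$ from (2) is optimal for the contact type of the blow-up.

## 2. Preliminaries

### 2.1. Cuts

Let $T$ act on $(U,\ker\beta)$ preserving $\beta$, with generator $X$. Put $\mu=-\beta(X)$, and assume that the action is free on $\mu^{-1}(0)$. Lerman's contact cut [Le] is
$$\{(m,u)\in U\times\mathbb C:\ \pi|u|^2=\mu(m)\}/T,\qquad s\cdot(m,u)=(s\cdot m,\ e^{2\pi is}u),\tag{3}$$
with the contact form induced by $\beta+\lambda$. Its open subset $\{u\ne0\}$ is identified with $\{\mu>0\}$ by taking $u$ real and positive.

Replacing $\beta$ by another invariant form $g\beta$ gives the same contact manifold, via $u\mapsto\sqrt g\,u$. So we may also form (3) in the symplectization and then divide by $\mathbb R_+$.

For the action (1) we have $\mu=b\rho-a$, and (3) is the local model of the blow-up. The map $\psi$ intertwines the actions with parameters $(a,b)$ and $(a,a+b)$. Hence
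$$\mathrm{Bl}_{a,b}(M,\phi\circ\psi)\cong\mathrm{Bl}_{a,a+b}(M,\phi).\tag{4}$$
Along the core, $d\psi$ acts on $\mathbb C^n$ by $e^{-2\pi it}$. Hence
$$[\phi\circ\psi]=[\phi]f^{-n}.\tag{5}$$

### 2.2. Germs along circles

The next lemma is standard in spirit. We include a proof to keep track of framings.

**Lemma 1.** Let $C$ be a framed embedded circle, either transverse or isotropic, in a contact manifold $(U^{2n+1},\eta)$. Let $e_0,e_1$ be germs along $C$ of contact embeddings into $M$ which send $C$ to homotopic framed loops. Then there is a contact isotopy $g_s$ of $M$ with $g_1e_0=e_1$ near $C$.

*Proof.* Since $SU(n)$ is simply connected, the homotopy of framed loops lifts to a homotopy of fibrewise conformally symplectic isomorphisms $\eta|_C\to\xi$ from $de_0$ to $de_1$.

Apply Gromov's $h$-principle for transverse curves [EM, §14.2] or for subcritical isotropic curves [CE, Ch. 7], together with general position in dimension at least five. This deforms the underlying homotopy of loops, relative to its ends, to a transverse or isotropic isotopy. Extend it to a contact isotopy of $M$ [Ge, §2.6].

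After applying this isotopy to $e_0$, the contact germ $h=e_1^{-1}e_0$ fixes $C$ pointwise. It also preserves the homotopy class of the framing along $C$, because the deformation was relative to the ends.

Consider the automorphisms of $TU|_C$ that fix $TC$ pointwise and preserve $\eta$, its coorientation and its conformal symplectic structure. At each point they form a group that retracts to $U(n)$ in the transverse case and to $U(n-1)$ in the isotropic case. In both cases the determinant detects the fundamental group. So $dh|_C$ is homotopic to the identity through such automorphisms. By uniqueness of tubular neighbourhoods, there is a path $h_s$ of germs of diffeomorphisms from the identity to $h$, fixing $C$ pointwise, with each $dh_s|_C$ of this kind.

Let $\beta$ be a contact form for $\eta$ with Reeb field $Y$, and put
$$\beta_s=h_s^*\beta\,/\,(h_s^*\beta)(Y).$$
Then $\beta_0=\beta_1=\beta$. At points of $C$ we have $\beta_s=\beta$, and $d\beta_s|_\eta$ is a positive multiple of $d\beta|_\eta$. Hence $(1-v)\beta+v\beta_s$ is contact near $C$ for all $v\in[0,1]$.

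Gray's vector field for the parameter $v$ vanishes along $C$, and vanishes identically when $s=0,1$. Integrating it gives germs $k_s$ fixing $C$, with $\ker k_s^*\beta_s=\eta$ and $k_0=k_1=\mathrm{id}$. Thus $h_sk_s$ is a path of contact germs from the identity to $h$. Transport it by $e_1$ and cut off its contact Hamiltonian. ∎

### 2.3. Surgery

For a symplectic cobordism $Z^{2n+2}$, let $KZ$ be the circle bundle of $\Lambda^{n+1}_{\mathbb C}TZ$. Along a contact boundary component $M$ we have $TZ=\xi\oplus\underline{\mathbb C}$, the trivial summand being spanned by the Liouville and Reeb fields. So $KZ$ restricts to $KM$.

A Weinstein 2-handle [We] is attached by a germ of contact embedding along an isotropic circle. We give that circle the unique framing that extends over the handle.

Every class $c\in[S^1,KM]$ arises in this way. Indeed, loops can be $C^0$-approximated by isotropic circles, and the trivialization of the conformal symplectic normal bundle, which has complex rank $n-1\ge1$, can be twisted freely. By Lemma 1 the attaching map is determined by $c$ up to contact isotopy. This defines $\mathrm{Surg}(M,c)$.

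## 3. Proof of Theorem A

We use the following result, which combines Theorems 1.11(ii) and 1.19(ii) of [EKP].

> Let $n\ge2$ and $1/r-1/R'>1$. Then there is a contact isotopy, compactly supported in $\operatorname{int}V_{R'}$, whose time-one map sends $V_r$ into $\operatorname{int}V_r$.

In the notation of [EKP], one chooses a contraction $\Delta$ of a positive loop on $S^{2n-1}$ with $\mu(\Delta)<1/r-1/R'$. This is possible because $\inf\mu(\Delta)=1$.

**Lemma 2.** Let $1/r-1/R'>1$ and $\varepsilon>0$. There is a contact isotopy $k_s$, compactly supported in $\operatorname{int}V_{R'}$, with $k_1(V_r)\subset\operatorname{int}V_\varepsilon$.

*Proof.* Let $r_*\le r$ be the infimum of those $r'$ for which an isotopy with such support sends $V_r$ into $V_{r'}$. Suppose $r_*>0$. The quoted result applies to $r_*$. By compactness, the resulting map sends $V_{r_*+\delta}$ into $V_{r_*-\delta}$ for some $\delta>0$. Composing it with a map that sends $V_r$ into $V_{r_*+\delta}$ contradicts the definition of $r_*$. ∎

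**Injectivity.** Let $\phi_i=\phi_i'\psi$, for $i=0,1$, be stabilized tubes of size $R$ with $[\phi_0]=[\phi_1]$. By (5), $[\phi_0']=[\phi_1']$. By Lemma 1 we may assume that $\phi'_0=\phi'_1$ on some $V_\varepsilon$.

Being germs along $V_R$, both $\phi_i'$ are defined on $V_{R'}$ for some $R'>R$. We have $\psi(V_R)=V_r$, where
$$1/r=1+1/R>1+1/R'.$$
Take $k_s$ from Lemma 2. The isotopy $\phi_i'k_s(\phi_i')^{-1}$ extends by the identity to $M$, and carries $\phi_i$ to $\phi_i'k_1\psi$. These last two tubes are equal, because $k_1\psi(V_R)\subset\operatorname{int}V_\varepsilon$.

**Surjectivity.** Let $c\in[S^1,KM]$. By transverse approximation and the contact neighbourhood theorem, there is a tube $\chi$ of some size $\varepsilon$ with $[\chi]=cf^{3n}$.

Apply Lemma 2 with $r=1/2$ and $R'=2$. Then $\chi k_1$ is a tube of size $1/2$. Its class is $[\chi]$, because $k_1$ is contact isotopic to the identity in $V$ and $V_\varepsilon\hookrightarrow V$ is a homotopy equivalence.

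Since $\psi^2(V)\subset V_{1/2}$, the map $\chi k_1\psi^2$ restricts to a tube of size $R$. So $\chi k_1\psi^3$ is a stabilized tube of size $R$. By (5) its class is $c$. ∎

## 4. Proof of Theorem B

We compute the blow-up of one stabilized tube in $S^1\times S^{2n}$. We then insert this tube into $M$ using a cancelling pair of handles.

### 4.1. The model

Let
$$Q=\{(t,\sigma,z)\in T\times\mathbb R\times\mathbb C^n:\ (\sigma,z)\ne0\}/\mathbb R_+,\qquad c\cdot(t,\sigma,z)=(t,c\sigma,\sqrt c\,z),$$
with the contact structure $\ker(\sigma\,dt+\lambda)$. This is the contact boundary $S^1\times S^{2n}$ of $T^*S^1\times\mathbb C^n$, that is, of a ball with one Weinstein 1-handle.

Define a contact embedding $\iota:V\to Q$ and a contactomorphism $\tau$ of $Q$ by
$$\iota(t,z)=[t,1,z],\qquad \tau[t,\sigma,z]=[t,\ \sigma+\rho,\ e^{-2\pi it}z].$$
Then $\tau\iota=\iota\psi$. Hence $\iota=\iota'\psi$ with $\iota'=\tau^{-1}\iota$, so $\iota$ is a stabilized tube of every size.

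The constant frame on $T\times\mathbb R\times\mathbb C^n$ gives a section of $KQ$. Along the core of $\iota$ this section is the framing of the tube. Let $\ell$ be the loop $t\mapsto[t,-1,0]$, framed by the same section. Then $\ell$ is homotopic in $KQ$ to the framed core of $\iota$. It misses $\iota'(V)=\{\sigma+\rho>0\}$, which contains $\iota(V)$. In particular, $\ell$ survives in every blow-up along $\iota$.

**Lemma 3.** We have $\mathrm{Bl}_{a,b}(Q,\iota)\cong\Lambda_{a,b}$, and the loop underlying $\ell$ generates $\pi_1\Lambda_{a,b}$. If $a=1$, then $\ell=f^{nb-1}$ in $\pi_1KS^{2n+1}$.

*Proof.* The action (1) extends to $Q$ by fixing $\sigma$. On the symplectization $\mu=b\rho-a\sigma$, which is nonpositive exactly over $\iota(V_{a/b})$. So the blow-up is
$$\{(t,\sigma,z,u):\ \pi|u|^2=b\rho(z)-a\sigma,\ (\sigma,z)\neq 0\}/(T\times\mathbb R_+).$$

The equation determines $\sigma$, and $(u,z)$ ranges over $\mathbb C^{n+1}\setminus0$. Use the circle action to set $t=0$. The remaining group $\mathbb Z/a$ acts by $(u,z)\mapsto(\zeta u,\zeta^{-b}z)$. On this slice the form is the standard $\lambda$ on $\mathbb C^{n+1}$. This gives $\Lambda_{a,b}$.

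On $\{\mu>0\}$ the identification is
$$(t,\sigma,z)\longmapsto\Big(\sqrt{(b\rho-a\sigma)/\pi}\;e^{-2\pi it/a},\ \ e^{2\pi ibt/a}z\Big).$$
It sends $\ell$ to $t\mapsto[e^{-2\pi it/a},0]$, which is a generator. For $a=1$, its differential along $\ell$ is a constant linear map followed by
$$\mathrm{diag}(e^{-2\pi it},e^{2\pi ibt},\dots,e^{2\pi ibt}).$$
The determinant of this loop has degree $nb-1$. ∎

### 4.2. Inserting the model

Regard $\iota$ and $\iota'$ as tubes of size $a/b$. Form $M\#Q$ using a small ball in $Q$ near $\ell$ and disjoint from $\iota'(V_{a/b})$. The manifold $M\#Q$ is obtained from $M$ by attaching a Weinstein 1-handle.

The framed loop $\gamma\ell^{-1}$ misses $\iota'(V_{a/b})$. Approximate it by an isotropic circle, and attach a thin 2-handle along it with this framing, still away from $\iota'(V_{a/b})$. The two handles form a Weinstein cobordism $Z$ from $M$ to
$$M'=\mathrm{Surg}(M\#Q,\gamma\ell^{-1}).$$
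The tube $\iota'$ survives in $M'$, so $\iota$ is a stabilized tube in $M'$.

The blow-up, the connected sum and the surgery take place in regions such that the first is disjoint from the other two. So the blow-up can be performed first, and Lemma 3 gives
$$\mathrm{Bl}_{a,b}(M',\iota)\cong\mathrm{Surg}(M\#\Lambda_{a,b},\gamma\ell^{-1}).\tag{6}$$

We next show that the two handles of $Z$ cancel. The loop $\ell$ generates $\pi_1Q$, and $\gamma$ lies in $M$. So the class $\gamma\ell^{-1}$ has an isotropic representative that crosses the belt sphere of the 1-handle once, transversely. To find one, take a short isotropic arc across the belt sphere and complete it by isotropic approximation in the complement of that sphere. By Lemma 1, our attaching map is contact isotopic to one along this representative.

The Weinstein cancellation theorem [CE, Proposition 12.22] applies to two critical points of adjacent indices joined by a unique, transverse trajectory. It gives a Weinstein homotopy of $Z$ to a structure without critical points.

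Gray stability along this homotopy and the flow of the final Liouville field give a contactomorphism $\Phi:M'\to M$. The same homotopy and flow show two further facts:

- the inclusion $KM\hookrightarrow KZ$ is a homotopy equivalence;
- the map $KM'\to KM\subset KZ$ induced by $\Phi$ is homotopic to the inclusion of $KM'$.

By our framing convention, $\gamma\ell^{-1}$ is null-homotopic in $KZ$. The framed core of $\iota$ is therefore homotopic in $KZ$ to $\ell$, and hence to $\gamma$. It follows that $[\Phi\iota]=[\phi]$ in $[S^1,KM]$.

Both $\Phi\iota$ and $\phi$ are stabilized, so they are isotopic by Theorem A. Thus
$$\mathrm{Bl}_{a,b}(M,\phi)\cong\mathrm{Bl}_{a,b}(M,\Phi\iota)\cong\mathrm{Bl}_{a,b}(M',\iota).$$
With (6), this proves the first formula. For $a=1$ we have $M\#\Lambda_{1,b}=M$ and $\ell=f^{nb-1}$, which gives the second. ∎

## 5. Proof of Theorem D

Taking both spheres to be $\{\rho=1\}$, we have
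$$P_{k,l}=(S^{2k+1}\times S^{2l+1})/T,\qquad s\cdot(w,z)=(e^{2\pi is}w,\ e^{-2\pi is}z),\tag{7}$$
with the contact form induced by $\lambda+\lambda$. In particular, $P_{k,l}$ is simply connected.

**Step 1: capping.** Attach a piece of the symplectization to $W$ and rescale $\omega$, so that the boundary carries the Boothby–Wang form. Collapse the Reeb orbits of the boundary by a symplectic cut. This gives a closed symplectic manifold $(X^{2N},\omega)$ containing the symplectic hypersurface
$$D=\mathbb{CP}^k\times\mathbb{CP}^l,\qquad X\setminus D=\operatorname{int}W.$$
The normal bundle of $D$ has first Chern class $[\omega|_D]$.

Let $A_1,A_2\in H_2(X;\mathbb Z)$ be the classes of lines in the two factors. Then
$$\omega(A_i)=A_i\cdot D=1,\qquad c_1(A_1)=k+2,\qquad c_1(A_2)=l+2.$$

It suffices to show that $A_1=A_2$ in $H_2(X;\mathbb Q)$. Indeed, the Chern numbers then give $k=l$. Also $H_2(D;\mathbb Q)\to H_2(X;\mathbb Q)$ is then not injective, so
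$$0\ne H_3(X,D;\mathbb Q)\cong H_3(W,\partial W;\mathbb Q)\cong H^{2N-3}(W;\mathbb Q).$$

Suppose instead that $A_1\ne A_2$ rationally. Since both have area $1$, they are linearly independent.

**Step 2: compact moduli spaces.** Every sphere in $X$ has integer area. To see this, make it transverse to $D$. It then meets a small tubular neighbourhood of $D$ in discs. Their boundary circles bound discs in the boundary of that neighbourhood, which is the simply connected manifold $P_{k,l}$. So the class of the sphere is a spherical class of $W$, of area zero, plus an integral class of $D$.

Consequently, for every compatible $J$, all $J$-spheres in the classes $A_i$ are simple, and no bubbling occurs.

Choose a compatible $J$ that preserves $TD$ and is standard on $D$. An $A_i$-sphere contained in $D$ has area $1$, so it is a line in one of the factors. Since $A_1\ne A_2$, it is a line in the $i$-th factor.

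Such a line is regular. Its linearized operator preserves $TD$, where it is the Dolbeault operator on a sum of line bundles of nonnegative degrees. On the normal bundle of $D$ it induces a real Cauchy–Riemann operator on a line bundle of degree $1$. That operator is surjective, and a nonzero element of its kernel has exactly one zero [MS, Appendix C].

Every other $A_i$-sphere meets $X\setminus D$. A generic perturbation of $J$ away from $D$ therefore makes all $A_i$-spheres regular [MS, §3.2].

The moduli space $\mathcal M$ of unparametrized $A_1$-spheres is thus a closed oriented manifold. Its universal curve $\mathcal C\to\mathcal M$ is an oriented $S^2$-bundle with an evaluation map $e:\mathcal C\to X$. The fibre product $\mathcal C_2=\mathcal C\times_{\mathcal M}\mathcal C$ has dimension $2N+2k+2$, and has two evaluation maps $e_1,e_2$.

Let $\mathrm{pt}\in H^{2N}(X;\mathbb Q)$ be dual to a point. By Poincaré duality, define $u_1\in H^{2l}(X;\mathbb Q)$ by
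$$\int_Xu_1\theta=\int_{\mathcal C_2}e_1^*\mathrm{pt}\cdot e_2^*\theta\qquad\text{for all }\theta\in H^{2k+2}(X;\mathbb Q).$$
Define $u_2\in H^{2k}(X;\mathbb Q)$ in the same way from $A_2$.

**Step 3: if $v\in H^2(X;\mathbb Q)$ and $v(A_i)=0$, then $u_iv=0$.** Take $i=1$; the other case is symmetric. The class $e^*v$ vanishes on the fibres of $\mathcal C\to\mathcal M$. By the Gysin sequence it is pulled back from $\mathcal M$. Hence $e_1^*v=e_2^*v$. For every $\theta\in H^{2k}(X;\mathbb Q)$ we get
$$\int_Xu_1v\,\theta=\int_{\mathcal C_2}e_1^*(\mathrm{pt}\cdot v)\cdot e_2^*\theta=0.$$
The claim follows from Poincaré duality.

**Step 4: restriction to $D$.** Let $x,y\in H^2(D)$ be the hyperplane classes of the two factors. We claim that
$$u_1|_D=\pm y^l,\qquad u_2|_D=\pm x^k.\tag{8}$$
By symmetry it suffices to treat $u_1$.

The group $H_{2l}(D)$ is spanned by products $B=B'\times B''$ of projective subspaces of total complex dimension $l$. For any $p=(p',p'')\in D$, the number $u_1(B)$ is, up to sign, the intersection number of $(e_1,e_2)$ with $\{p\}\times B$.

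Take $p\notin B$. An $A_1$-sphere through $p$ and $B$ meets $D$ in two distinct points. Since $A_1\cdot D=1$, positivity of intersections forces it to lie in $D$. So it is a line in $\mathbb{CP}^k\times\{p''\}$.

If $B''\ne\mathbb{CP}^l$, choose $p''\notin B''$. There is then no such line, and $u_1(B)=0$.

Otherwise $B=\{q'\}\times\mathbb{CP}^l$ with $q'\ne p'$. There is exactly one such line, and it gives one point of $\mathcal C_2$. We check that the intersection there is transverse. The dimensions are complementary, so it suffices to prove injectivity of the linearized constraint.

Let $\nu$ lie in the kernel of the linearized operator, vanish at the first marked point, and be tangent to $B$ at the second.

- Its component normal to $D$ has two zeros, so it vanishes.
- Its $\mathbb{CP}^l$-component is then constant and has a zero, so it vanishes.
- Its $\mathbb{CP}^k$-component is a section of $\mathcal O(2)\oplus\mathcal O(1)^{k-1}$ with two zeros, so it is tangent to the line.

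Thus $\nu$ is an infinitesimal reparametrization fixing both marked points. It represents the zero tangent vector of $\mathcal C_2$. Hence $u_1(B)=\pm1$, which proves (8).

**Step 5: the contradiction.** Since $A_1$ and $A_2$ are independent, there is $v_1\in H^2(X;\mathbb Q)$ with $v_1(A_1)=0$ and $v_1(A_2)=1$. Put $v_2=\mathrm{PD}[D]-v_1$, so that $v_2(A_2)=0$. Steps 3 and 4 give
$$\pm1=\int_Du_1u_2=\int_X(v_1+v_2)\,u_1u_2=0.$$
This contradiction proves the theorem. ∎

## 6. Proof of Theorem C

**Part 1.** Write $S^{2n+1}=(\mathbb C^{n+1}\setminus0)/\mathbb R_+$, with coordinates $(z_0,z)\in\mathbb C\times\mathbb C^n$. The map
$$h:V\to S^{2n+1},\qquad h(t,z)=\big[e^{2\pi it}/\sqrt\pi,\ z\big],$$
is a contact embedding whose core is a Hopf fibre.

The action (1) with $a=b=1$ extends to the sphere as $(e^{2\pi is}z_0,e^{-2\pi is}z)$. On the symplectization $\mu=\pi|z|^2-\pi|z_0|^2$, which is nonpositive exactly over $h(V_1)$. By (3),
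$$\mathrm{Bl}_{1,1}(S^{2n+1},h)=\{(z_0,u,z)\ne0:\ |z_0|^2+|u|^2=|z|^2\}/(T\times\mathbb R_+).$$
Normalizing $\rho(z)=1$ identifies this with $P_{1,n-1}$, as described in (7).

Since $b-1<1/R\le b$, the map
$$\phi_0(t,z)=h\psi^{1-b}(t,z)=\Big[\frac{e^{2\pi it}}{\sqrt\pi},\ \frac{e^{2\pi i(b-1)t}z}{\sqrt{1-(b-1)\rho}}\Big]\tag{9}$$
is a tube of size $R$, and its $(1,b)$-blow-up is defined. Applying (4) $b-1$ times gives
$$\mathrm{Bl}_{1,b}(S^{2n+1},\phi_0)\cong P_{1,n-1}.$$

By Theorem A there is a stabilized tube $\phi_1$ of size $R$ with $[\phi_1]=[\phi_0]$. By Lemma 1 we may assume that it agrees with $\phi_0$ near the core. The two tubes are then smoothly isotopic, by radial shrinking, so their blow-ups are diffeomorphic.

By Theorem B, $\mathrm{Bl}_{1,b}(S^{2n+1},\phi_1)$ bounds a ball with one Weinstein 2-handle. This is a subcritical Stein filling, since $2<n+1$.

Now apply Theorem D with $(k,l)=(1,n-1)$. For $n\ge3$, the manifold $P_{1,n-1}$ has no symplectically aspherical strong filling. For $n=2$, every such filling has $H^3\ne0$, whereas a subcritical Stein domain of dimension six has $H^3=0$. In both cases $P_{1,n-1}$ has no subcritical Stein filling. So the two blow-ups are not contactomorphic.

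**Part 2.** Let $\mathbb Z/a$ act on $S^{2n+1}$ by $(z_0,z)\mapsto(\zeta z_0,\zeta^{b-1}z)$. The action is free because $\gcd(a,b-1)=1$. Let $L$ be the quotient.

Consider the contact covering
$$\kappa:V\to V,\qquad\kappa(t,z)=(at,\sqrt a\,z).$$
It sends $V_{1/b}$ to $V_{a/b}$ and intertwines the actions (1) with parameters $(1,b)$ and $(a,b)$. It also satisfies $\psi\kappa=\kappa\psi^a$.

Let $\chi$ be a tube of size $a/b$ in $L$ whose core generates $\pi_1L$. Then $\chi\kappa$ lifts to a tube $\tilde\chi$ of size $1/b$ in $S^{2n+1}$. Both circle actions are free away from the core, so (3) gives a contact covering
$$\mathrm{Bl}_{1,b}(S^{2n+1},\tilde\chi)\longrightarrow\mathrm{Bl}_{a,b}(L,\chi).$$
This is the universal covering, because its total space is obtained from a sphere of dimension at least five by surgery on a circle. If $\chi$ is stabilized, then so is $\tilde\chi$, by the identity $\psi\kappa=\kappa\psi^a$.

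The embedding (9), restricted to $V_{1/b}$, intertwines $t\mapsto t+1/a$ with the action of $\mathbb Z/a$. It therefore descends to a tube $\chi_0$ of size $a/b$ in $L$, whose core generates $\pi_1L$. By Theorem A and Lemma 1, there is a stabilized tube $\chi_1$ of the same size that agrees with $\chi_0$ near the core.

The universal cover of $\mathrm{Bl}_{a,b}(L,\chi_0)$ is $P_{1,n-1}$. The universal cover of $\mathrm{Bl}_{a,b}(L,\chi_1)$ has a subcritical Stein filling, by Theorem B. By Part 1 these covers are not contactomorphic, so neither are the two blow-ups. ∎
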